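\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\len}{\mathrm{len}}

\title{A Short Proof of Maximum Flow by Augmenting Paths\\ in Near-Quadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bernstein, Blikstad, Saranurak, and Tu (FOCS 2024) showed that augmenting paths can find a maximum flow in an $n$-vertex directed graph with capacities in $\{1,\dots,U\}$ in $n^{2+o(1)}\log U$ time. We give a short, self-contained proof of their theorem, with running time $O(n^2\log^6 n\log(nU))$. The proof uses no expanders, directed or undirected, no cut-matching game, and no continuous optimization.

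We round the capacities at random, so that only $O(n\log n)$ units of flow have to be routed. We route them one at a time with a version of the random search of Li, Li, and Zhang (2026), for which we give an elementary data structure. A topological order of the resulting flow then guides a push-relabel algorithm on the true capacities.
\end{abstract}

\section{Introduction}

The maximum flow problem can now be solved in almost-linear time, but the fast algorithms are much harder to explain than the classical ones. We first review the known routes to a near-quadratic bound and what each of them requires. The input is a simple directed graph with $n$ vertices, $m$ edges, and integer capacities at most $U$. In this review $U$ is polynomial in $n$, and $\tO(\cdot)$ suppresses powers of $\log n$.

\paragraph{Augmenting Paths.}
The method of Ford and Fulkerson~\cite{FF56} keeps an integral flow and improves it along paths of the residual graph. Its refinements include dynamic trees~\cite{ST83} and distance labels~\cite{GT88,AO91}, and they led to the $\tO(m\min\{m^{1/2},n^{2/3}\})$ bound of Goldberg and Rao~\cite{GR98}. In undirected graphs, Karger and Levine~\cite{KL15} obtained $\tO(m+nF)$ time for flow value $F$ by searching random samples of the residual graph.

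\paragraph{Continuous Optimization and Dynamic Data Structures.}
Chen et al.~\cite{CKL22} reached $m^{1+o(1)}$ time with an interior point method and an elaborate dynamic data structure. Li and Wice~\cite{LW26} removed the interior point method. Their argument is short, but it calls the dynamic min-ratio cut structure of~\cite{BCK24} and an approximate flow algorithm for balanced graphs.

\paragraph{Combinatorial Approaches.}
Bernstein, Blikstad, Saranurak, and Tu~\cite{BBST24} gave an $n^{2+o(1)}$-time augmenting-path algorithm. It runs a weighted form of push-relabel, guided by a vertex order that comes from a directed expander hierarchy. Together with Li~\cite{BBLST25}, they later simplified the construction by adding shortcuts to the graph, and improved the time to $\tO(n^2)$. That is the simplest earlier proof we know of for general capacities. It still builds a directed expander hierarchy by means of a cut-matching game. The minimum-cost flow algorithm of Haeupler, Jiang, and Saranurak~\cite{HJS26} uses length-constrained expander hierarchies.

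A second line of work concerns unit capacities. Li~\cite{Li26} extended the Karger--Levine bound to directed graphs, up to a factor $n^{o(1)}$, by reweighting the residual graph with the structure of~\cite{BCK24}. For their $n^{2+o(1)}$-time matching algorithm, Li, Li, and Zhang~\cite{LLZ26} replaced this with a simple stochastic rule: sample an edge from the boundary of the set reached so far, and reweight only that edge. They implement the sampling with expander techniques.

We connect the two lines and dispense with the expanders in both. The result is the main theorem of~\cite{BBST24}, with a polylogarithmic overhead as in~\cite{BBLST25}.

\begin{theorem}\label{thm:main}
A maximum $s$-$t$ flow in an $n$-vertex directed graph with capacities in $\{1,\dots,U\}$ can be computed, with high probability, in $O(n^2\log^6 n\log(nU))$ time. The algorithm maintains a feasible integral flow and changes it only by augmenting along $s$-$t$ paths of the residual graph.
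\end{theorem}

\paragraph{A Bird's-Eye View of the Proof.}
The proof has four parts. Two adapt earlier work, and all four are proved here in full.
\begin{enumerate}
\item Given a vertex order, push-relabel finds a constant fraction of the best flow that moves forward in that order. This is the acyclic case of~\cite{BBST24}, and we follow their analysis.
\item A good order can be read off a flow of value $O(n\log n)$ in a randomly rounded network. This step replaces the expander hierarchy, and its proof is a union bound.
\item A flow of value $K$ can be found in $\tO(m+nK)$ time. The search and the idea of its analysis are due to~\cite{LLZ26}. We change the update rule, allow integer capacities, and use one potential in place of their two supermartingales.
\item The edges needed by the search can be sampled without computing or certifying an expander decomposition.
\end{enumerate}
Parts 2 and 4 are the main contributions of this paper. Beyond textbook material, the only result we quote is the dynamic tree structure of Sleator and Tarjan, which~\cite{BBST24} also uses.

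\paragraph{Future Work.}
Parts 2--4 all rely on randomness. We do not know a deterministic proof of comparable length.

\paragraph{Organization.}
Section~\ref{sec:overview} explains the ideas and Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:pr} covers part~1. Section~\ref{sec:solve} covers part~2 and derives Theorem~\ref{thm:main}. Parts 3 and~4 are in Sections~\ref{sec:small} and~\ref{sec:sampler}.

\section{Technical Overview}\label{sec:overview}

It is enough to route a constant fraction of the maximum flow value $F$, since we can then repeat on the residual graph. By part~1, this comes down to finding an order in which $\Omega(F)$ units can move forward. A topological order of an acyclic maximum flow would do, but we have to find an order without knowing such a flow.

\paragraph{Finding the Order in Another Network.}
Round every capacity up or down at random, without bias, to a multiple of $\mu\approx F/(n\log n)$. A flow in the rounded network may be far from feasible in the true one, because a tiny capacity may have been rounded up to $\mu$. We keep only its topological order. A capacity of order $F$ is now $\Theta(n\log n)$ units, so the relevant Chernoff bounds fail with probability $2^{-\Omega(n\log n)}$. That is small enough to cover all $n!$ orders and all $2^n$ cuts at once. Hence every order that is good for the rounded network is good for the true one.

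\paragraph{Finding One Path.}
We can now afford $\tO(n)$ time per unit of flow. Grow a set $S$ from $s$ by sampling residual edges on its boundary, ignoring their direction. An edge leaving $S$ adds a vertex, which happens fewer than $n$ times per path. An edge entering $S$ is useless, so we halve its sampling weight. The flow that remains to be routed leaves $S$ more often than it enters, and this keeps all weights above $1/\mathrm{poly}(n)$. An edge is therefore useless only $O(\log n)$ times between resets of its weight.

\paragraph{Sampling From the Boundary.}
Keep edges of equal weight in bundles. To sample from a bundle, pick a random endpoint on the side of the cut where the bundle has fewer endpoints, and test whether its edge crosses. In an expander this would succeed often. We do not try to make the bundles expanders. Instead, each attempt also splits the bundle along the cut, with probability inverse to the cost of doing so. Failed attempts are then paid for by splits, and splits are paid for by halving.

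\section{Preliminaries}\label{sec:prelim}

\paragraph{General Notation.}
Logarithms are to base $2$, and $z^+=\max\{z,0\}$. ``With high probability'' means with probability at least $1-n^{-\gamma}$, for any constant $\gamma$ fixed in advance. Adding isolated vertices if necessary, we assume that $n$ exceeds a large constant. Arithmetic on $O(\log(nU))$-bit integers takes constant time, as does drawing such an integer uniformly from a given range.

\paragraph{Graphs and Flows.}
We add reverse edges of capacity zero, so that the edge set $E$ is closed under reversal, and we put $m=|E|\le n^2$. A \emph{network} is a function $c:E\to\mathbb{Z}_{\ge0}$. A \emph{flow} is a function $f$ on $E$ with $f(u,v)=-f(v,u)$ and with $\sum_v f(u,v)=0$ for all $u\ne s,t$. Its \emph{value} is $|f|=\sum_v f(s,v)$, and it is \emph{feasible} if $f\le c$.

The \emph{residual network} of a feasible integral flow $f$ is $c-f$, and an edge $e$ is \emph{residual} if $f(e)<c(e)$. The maximum flow value of $c-f$ is that of $c$ minus $|f|$. If $f^*$ is also feasible, then $f^*-f$ is positive only on residual edges. An \emph{$s$-$t$ cut} is a vertex set containing $s$ but not $t$. We use the max-flow min-cut theorem freely.

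For every flow $g$ and every $\pi:V\to\mathbb{R}$, comparing the coefficients of each $\pi(u)$ gives
\begin{equation}\label{eq:tele}
\sum_{(u,v)\in E} g(u,v)^+\,\bigl(\pi(u)-\pi(v)\bigr)=|g|\,\bigl(\pi(s)-\pi(t)\bigr).
\end{equation}

\paragraph{Orders.}
An \emph{order} is a bijection $\tau:V\to\{1,\dots,n\}$. An edge $(u,v)$ is \emph{forward} if $\tau(u)<\tau(v)$. Let $F_\tau(c)$ be the largest value of a feasible flow that is positive only on forward edges. Equivalently, $F_\tau(c)$ is the minimum, over $s$-$t$ cuts $S$, of the capacity of the forward edges leaving $S$.

\paragraph{Standard Tools.}

\begin{fact}[Chernoff bounds {\cite[Chapter 4]{MU05}}]\label{fact:chernoff}
Let $X$ be a sum of independent $\{0,1\}$-valued random variables, with $\E X=\nu$. Then $\Pr[X\le\nu/2]\le e^{-\nu/8}$, and $\Pr[X\ge k]\le2^{-k}$ for every $k\ge6\nu$.
\end{fact}

\begin{fact}[Dynamic trees~\cite{ST83}]\label{fact:trees}
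A forest of rooted trees on $n$ vertices, with values on its edges, can be maintained under the following operations in $O(\log n)$ amortized time each: find the root of a vertex; link a root to a vertex of another tree; cut an edge and return its value; add a number to all values on the path from a vertex to its root; and find the edge of minimum value on that path, breaking ties toward the root.
\end{fact}

\section{Push-Relabel Algorithm}\label{sec:pr}

In this section we turn an order into a flow. We need only a special case of the weighted push-relabel algorithm of~\cite{BBST24}.

\begin{theorem}\label{thm:pr}
Given a network $c$ and an order $\tau$, Algorithm~\ref{alg:pr} finds, by augmenting paths, a feasible integral flow of value at least $F_\tau(c)/6$ in $O(n^2\log^2n)$ time.
\end{theorem}

Let $d(u,v)=|\tau(u)-\tau(v)|$. The algorithm keeps an integer label $\ell(v)$ for each vertex. An edge $(u,v)$ is \emph{admissible} if it is residual, $d(u,v)$ divides $\ell(u)$, and $\ell(v)\le\ell(u)-d(u,v)$.

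\begin{algo}[\textsc{PushRelabel}$(c,\tau)$]\label{alg:pr}
Start with $f=0$ and $\ell=0$. While $\ell(s)<4n$:
\begin{enumerate}
\item Follow admissible edges from $s$ until reaching a vertex $u$ with no admissible outgoing edge.
\item If $u=t$, augment $f$ along this path by its smallest residual capacity. Otherwise \emph{relabel} $u$, that is, increase $\ell(u)$ by one.
\end{enumerate}
\end{algo}

Labels strictly decrease along admissible edges. Hence the walk in step~1 is a simple path, and no label ever exceeds $4n$. The label of $t$ stays $0$.

\begin{lemma}\label{lem:valid}
At all times, every residual edge $(u,v)$ satisfies $\ell(u)-\ell(v)<2d(u,v)$.
\end{lemma}
\begin{proof}
Write $d=d(u,v)$. We show that $\lceil\ell(u)/d\rceil\le\lceil\ell(v)/d\rceil+1$ whenever $(u,v)$ is residual, which implies the lemma. This holds initially. It holds when $(u,v)$ becomes residual, since $(v,u)$ was then admissible and so $\ell(u)<\ell(v)$. The right side never decreases. The left side increases only when $u$ is relabeled from a multiple $jd$, and it then becomes $j+1$. At that moment $(u,v)$ is not admissible. So if it is residual, then $\ell(v)>(j-1)d$, and the right side is at least $j+1$.
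\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pr}]
\emph{Value.} For a flow $g$, let $\len(g)=\sum_e d(e)g(e)^+=\frac12\sum_e d(e)|g(e)|$. This is a norm. Each augmenting path has total $d$-length at most $\ell(s)\le4n$, so the final flow $f$ has $\len(f)\le4n|f|$. Let $f^*$ attain $F_\tau(c)$. Applying~\eqref{eq:tele} with $\pi=-\tau$ gives $\len(f^*)\le n|f^*|$. Now apply~\eqref{eq:tele} to $f^*-f$ and the final labels. By Lemma~\ref{lem:valid},
\[
4n\,(|f^*|-|f|)\le2\len(f^*-f)\le2n|f^*|+8n|f|.
\]
Thus $|f|\ge|f^*|/6$.

\emph{Running time.} For each $u$ and $0\le j\le4n$, build the list $N(u,j)$ of neighbors $v$ such that $d(u,v)$ divides $j$. For a fixed $u$, each value of $d(u,v)$ occurs at most twice. So the lists have total size at most $\sum_e(1+4n/d(e))=O(n^2\log n)$, and they can be built in that time.

We keep a forest of admissible edges, directed toward the roots, in the structure of Fact~\ref{fact:trees}. The values are the residual capacities. Let $u$ be the root of $s$, and repeat the following.
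\begin{itemize}
\item If $u=t$, augment along the tree path and cut its saturated edges.
\item Otherwise, resume scanning $N(u,\ell(u))$, and link the next admissible edge $(u,v)$.
\item If that list is exhausted, cut the forest edges $(v,u)$ with $\ell(u)=\ell(v)-d(u,v)$, and relabel $u$.
\end{itemize}
The edges cut in the last case are exactly the forest edges that the relabeling makes inadmissible. For each of them $d(u,v)$ divides $\ell(u)$, so one more pass over $N(u,\ell(u))$ finds them. The flow on a forest edge is written back when the edge is cut, or at the end. Until then its reverse goes to a higher label, so the residual capacity of the reverse is not needed.

An inadmissible edge $(u,v)$ stays inadmissible until $u$ is relabeled: $\ell(v)$ only grows, and the edge can become residual only when $\ell(v)>\ell(u)$. So the scan misses no admissible edge. Each list entry causes at most one link and one cut, and each augmentation cuts an edge. In total there are $O(n^2\log n)$ scanning steps and tree operations.
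\end{proof}

\section{Solving Maximum Flow}\label{sec:solve}

In this section we find a good order and prove Theorem~\ref{thm:main}. We use the following algorithm for flows of small value, which is established in Sections~\ref{sec:small} and~\ref{sec:sampler}.

\begin{theorem}\label{thm:small}
There is an algorithm that, given a network and an integer $1\le K\le n^2$, runs in expected time $O((m+nK)\log^4n)$ and either fails or returns a feasible flow obtained by $K$ unit augmentations along simple paths. If the maximum flow value is at least $K$, it fails with probability at most $7/n$.
\end{theorem}

\subsection{Rounding the Capacities}

Fix $K=\lceil4n\log n\rceil$. Given a network $c$ and a positive integer $\Delta$, let $\mu=\Delta/(2K)$. Independently for each edge $e$, round $c(e)/\mu$ up or down to an integer $\hat c(e)$ with expectation $c(e)/\mu$. Random sampling is a standard way to preserve undirected cuts~\cite{BK15}. Here $K$ is so large that a plain union bound suffices, and directions do not matter.

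\begin{lemma}\label{lem:round}
Suppose that $c$ has maximum flow value at least $\Delta$. With probability at least $1-1/n$, both of the following hold.
\begin{enumerate}
\item[(a)] The network $\hat c$ has maximum flow value at least $K$.
\item[(b)] Every order $\tau$ with $F_\tau(\hat c)\ge K$ has $F_\tau(c)\ge\Delta/12$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a fixed edge set $Z$, the total $\hat c(Z)$ has mean $c(Z)/\mu$. It is a sum of independent $\{0,1\}$-valued variables, some of them constant, so Fact~\ref{fact:chernoff} applies.

If $Z$ is the set of edges leaving an $s$-$t$ cut, the mean is at least $2K$, and so $\Pr[\hat c(Z)<K]\le e^{-K/4}$. Hence (a) fails with probability at most $2^ne^{-K/4}$.

For each order $\tau$ with $F_\tau(c)<\Delta/12$, fix an $s$-$t$ cut whose set $Z_\tau$ of leaving forward edges has $c(Z_\tau)<\Delta/12$. The mean of $\hat c(Z_\tau)$ is below $K/6$. Therefore
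\[
\Pr[F_\tau(\hat c)\ge K]\le\Pr[\hat c(Z_\tau)\ge K]\le2^{-K}.
\]
Hence (b) fails with probability at most $n!\,2^{-K}$. The two failure probabilities sum to at most $(2/n)^n+n^{-3n}\le1/n$.
\end{proof}

\begin{lemma}\label{lem:order}
There is an algorithm that, given $c$ and $\Delta$, outputs an order $\tau$ in $O(n^2\log^5n)$ time. If $c$ has maximum flow value at least $\Delta$, then $F_\tau(c)\ge\Delta/12$ with probability at least $1/2$.
\end{lemma}
\begin{proof}
Form $\hat c$ and apply Theorem~\ref{thm:small} to it, stopping after four times the bound on the expected running time. If no flow is returned, output any order. Otherwise we have an integral flow $\hat f$ of value $K$ with $\sum_e\hat f(e)^+\le nK$.

We remove the cycles of $\hat f$ by a depth-first search along edges of positive flow. When the search closes a cycle, subtract one unit around it and back up to the first vertex of the cycle. When the current vertex has no positive edge to an unfinished vertex, finish it and back up one step. Continue until all vertices are finished. Each step back finishes a vertex or is paid for by a unit of $\sum_e\hat f(e)^+$, and an edge that has been passed over never becomes usable again. So this takes $O(m+nK)$ time.

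Output the reverse $\tau$ of the finishing order. The remaining flow is feasible for $\hat c$, has value $K$, and is positive only on forward edges. Thus $F_\tau(\hat c)\ge K$. By Lemma~\ref{lem:round}, Theorem~\ref{thm:small}, and Markov's inequality for the time limit, the conclusion fails with probability at most $1/n+7/n+1/4\le1/2$.
\end{proof}

\subsection{The Maximum Flow Algorithm}

Let $J=\lfloor2\log n\rfloor+1$.

\begin{algo}[\textsc{MaxFlow}$(c)$]
Start with $f=0$, and repeat $\lceil288J\ln(n^{\gamma+1}U)\rceil$ times:
\begin{enumerate}
\item Compute the largest $b$ such that some $s$-$t$ path has residual capacity at least $b$ on every edge. If there is no residual $s$-$t$ path, stop.
\item Choose $j\in\{0,\dots,J-1\}$ uniformly. Apply Lemma~\ref{lem:order} to $c-f$ with $\Delta=2^jb$, obtaining $\tau$.
\item Augment $f$ along the paths found by \textsc{PushRelabel}$(c-f,\tau)$.
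\end{enumerate}
\end{algo}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The flow $f$ changes only in step~3, by integral augmentations along residual paths. Step~1 takes $O(n^2)$ time by the bottleneck version of Dijkstra's algorithm. So an iteration takes $O(n^2\log^5n)$ time, which gives the stated total.

Let $F>0$ be the maximum flow value of $c-f$ at the start of an iteration. The vertices reachable from $s$ through edges of residual capacity greater than $b$ form an $s$-$t$ cut, so $b\le F\le n^2b$. Hence $F/2<\Delta\le F$ with probability $1/J$. In that case Lemma~\ref{lem:order} and Theorem~\ref{thm:pr} show that, with probability at least $1/2$, step~3 routes at least $\Delta/72\ge F/144$ units.

Each iteration therefore multiplies $\E F$ by at most $1-1/(288J)$. Initially $F\le nU$, so at the end $\E F\le n^{-\gamma}$. Since $F$ is a nonnegative integer, it is zero with probability at least $1-n^{-\gamma}$.
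\end{proof}

\section{The Small-Flow Algorithm}\label{sec:small}

In this section we prove Theorem~\ref{thm:small}, using a version of the search of Li, Li, and Zhang~\cite{LLZ26}. An edge \emph{crosses} a set $S$ if exactly one of its endpoints lies in $S$; it then either enters or leaves $S$. Every edge $e\in E$ carries a \emph{penalty} $x_e$, which is a power of two.

\begin{algo}[\textsc{SmallFlow}$(c,K)$]\label{alg:small}
Start with $f=0$ and $x_e=1$ for all $e$. Repeat $K$ times:
\begin{enumerate}
\item Set $S=\{s\}$.
\item While $t\notin S$, sample a residual edge $e$ crossing $S$ with probability proportional to $1/x_e$. Fail if there is none.
\begin{enumerate}
\item If $e$ enters $S$, double $x_e$. Fail if now $x_e>n^8$.
\item If $e$ leaves $S$, reset $x_e$ to $1$ and add its head to $S$, with parent edge $e$.
\end{enumerate}
\item Let $P$ be the $s$-$t$ path of parent edges. Reset to $1$ the penalty of the reverse of each edge of $P$. Then augment $f$ by one unit along $P$.
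\end{enumerate}
\end{algo}

\begin{lemma}\label{lem:count}
Every run of Algorithm~\ref{alg:small} takes $O((m+nK)\log n)$ samples.
\end{lemma}
\begin{proof}
Step~2(b) occurs at most $nK$ times, and there are at most $2nK$ resets in all. A penalty can be doubled at most $1+8\log n$ times without being reset. So step~2(a) occurs at most $(m+2nK)(1+8\log n)$ times.
\end{proof}

\begin{lemma}\label{lem:success}
If the maximum flow value is at least $K$, then Algorithm~\ref{alg:small} fails with probability at most $7/n$.
\end{lemma}
\begin{proof}
Fix a feasible flow $f^*$ obtained from zero by $K$ unit augmentations along simple paths. In terms of the current flow $f$, define
\[
\alpha_e=1+m\,\bigl(f^*(e)-f(e)\bigr)^+\qquad\text{and}\qquad\Phi=\sum_{e\in E}\alpha_ex_e .
\]
Both flows have absolute value at most $K$ on each edge, so $1\le\alpha_e\le3mK$. Initially $\Phi\le3m^2K$.

Consider one sample. Let $E_{\rm in}$ and $E_{\rm out}$ be the residual edges entering and leaving $S$. The flow $f^*-f$ is positive only on residual edges, so~\eqref{eq:tele} for the indicator function of $S$ gives
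\[
\sum_{e\in E_{\rm out}}(f^*(e)-f(e))^+-\sum_{e\in E_{\rm in}}(f^*(e)-f(e))^+=K-|f|\ge1.
\]
In particular there is an edge to sample. It also follows that
\begin{equation}\label{eq:drift}
\sum_{e\in E_{\rm in}}\alpha_e-\sum_{e\in E_{\rm out}}\alpha_e\le|E_{\rm in}|-m\le0.
\end{equation}

View step~2(b) as first setting $x_e$ to $0$ and then adding $1$. Leaving that addition aside, sampling $e$ changes $\Phi$ by $+\alpha_ex_e$ if $e\in E_{\rm in}$, and by $-\alpha_ex_e$ if $e\in E_{\rm out}$. The edge $e$ is sampled with probability $1/(x_eW)$, where $W$ is the normalizing constant. So the expected change, given the past, is the left side of~\eqref{eq:drift} divided by $W$. This is at most zero.

There are two other ways for $\Phi$ to grow. Each of the at most $nK$ additions in step~2(b) contributes at most $3mK$. An augmentation increases $\alpha_e$ only on the reverses of the edges of $P$, by at most $m$ each. These edges have just been given penalty $1$, so the augmentation contributes at most $nm$.

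The number of steps is bounded by Lemma~\ref{lem:count}, so we may sum the expected changes. When the algorithm stops, successfully or not,
\[
\E\Phi\le3m^2K+3nmK^2+nmK\le7n^7,
\]
because $m,K\le n^2$. A failed run stops with $\Phi>n^8$. Markov's inequality completes the proof.
\end{proof}

It remains to produce the samples quickly. A \emph{cut sampler} maintains a set $S\subseteq V$ and a subset of $E$, both initially empty. Each stored edge has a weight, which is a power of two in $[n^{-8},1]$. The operations are:
\begin{itemize}
\item \textsc{Insert} an edge with a given weight, or \textsc{Delete} an edge;
\item \textsc{Add} a new vertex to $S$, or \textsc{Restart} with $S=\emptyset$;
\item \textsc{Sample} a stored edge crossing $S$, or report that there is none. Conditioned on the entire past, each crossing edge must be returned with probability proportional to its weight.
\end{itemize}

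\begin{theorem}\label{thm:sampler}
There is a cut sampler with the following guarantee. Let $1\le K\le n^2$. Any adaptively chosen sequence of operations with at most $K$ calls to \textsc{Restart}, and at most $q$ calls to \textsc{Insert}, \textsc{Delete}, and \textsc{Sample}, takes expected time $O((q+nK)\log^3n)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Run Algorithm~\ref{alg:small}, storing each residual edge $e$ in a cut sampler with weight $1/x_e$. A change of weight is a deletion followed by an insertion. By Lemma~\ref{lem:count} we may take $q=O((m+nK)\log n)$, so Theorem~\ref{thm:sampler} gives the running time. Lemma~\ref{lem:success} gives the failure probability.
\end{proof}

\section{Building a Cut Sampler}\label{sec:sampler}

In this section we prove Theorem~\ref{thm:sampler}. The construction uses three classical devices: charging work to the smaller side of a split~\cite{ES81}, backing up random sampling with an occasional scan of that side~\cite{HK99}, and merging on the schedule of a binary counter~\cite{BS80}.

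\subsection{The Data Structure}

The stored edges are partitioned into \emph{bundles}. All edges of a bundle $B$ have the same weight $w_B$ and the same \emph{level}, a nonnegative integer. Each edge of level $0$ is a bundle by itself. An inserted edge gets level $0$, and a deleted edge is just removed from its bundle.

The edges of $B$ have $2|B|$ endpoints, counted with multiplicity. The \emph{light side} of $B$ is whichever of $S$ and $V\setminus S$ contains fewer of them, with ties going to $S$. Let $a_B\le|B|$ be the number of endpoints on the light side. Every crossing edge of $B$ has exactly one endpoint there.

To \emph{split} $B$, scan these $a_B$ endpoints. Each crossing edge is \emph{evicted}: it gets level $0$ and its own bundle. The edges with both endpoints on the light side are \emph{transferred} to a single new bundle and keep their level. All other edges stay in $B$.

\begin{algo}[\textsc{Sample}]
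Repeat the following \emph{trial} as long as some $a_B$ is positive. If none is, report that no edge crosses $S$.
\begin{enumerate}
\item Choose a bundle $B$ with probability proportional to $w_Ba_B$. Choose one of the $a_B$ endpoints on its light side uniformly, and let $e$ be its edge.
\item Independently, with probability $1/a_B$, split $B$.
\item If $e$ crosses $S$, return $e$.
\end{enumerate}
\end{algo}

Bundles are merged only by \textsc{Restart}. At the $k$-th call, let $2^{i-1}$ be the largest power of two dividing $k$. All edges of level less than $i$ are \emph{promoted} to level $i$ and grouped into one bundle for each weight. Then $S$ is emptied. Since $k\le n^2$, there are $O(\log n)$ levels.

\paragraph{Implementation.}
For each bundle we store adjacency arrays and two balanced search trees. The trees hold the vertices it touches inside and outside $S$, with subtree sums of their degrees in the bundle. One more tree holds the bundles, with subtree sums of $w_Ba_B$. We also list the edges of each level and the bundles touching each vertex. Each of the following \emph{elementary steps} then takes $O(\log n)$ amortized time: making the choices of a trial; adding an edge to a bundle or removing it; and moving a vertex across the cut within one bundle.

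\subsection{Analysis}

\begin{lemma}\label{lem:disjoint}
Every vertex touches $O(\log^2n)$ bundles of positive level.
\end{lemma}
\begin{proof}
Between any two restarts that promote to level $i$, there is one that promotes to a higher level. So level $i$ is empty just before edges are promoted to it. The bundles of a given weight and positive level thus descend from a single bundle by splits and deletions. A split leaves two bundles on opposite sides of the cut, so these descendants are vertex-disjoint. There are $O(\log n)$ weights and $O(\log n)$ levels.
\end{proof}

\begin{lemma}\label{lem:trials}
The expected total number of evictions, promotions, transfers, and trials is $O(q\log^2n)$.
\end{lemma}
\begin{proof}
Condition on the history before a trial and on its choice of bundle $B$. Suppose that $B$ has $r$ crossing edges. The trial returns an edge with probability $r/a_B$. With probability $1/a_B$, it evicts $r$ edges and scans $a_B$ endpoints. So in expectation it evicts $r/a_B$ edges and scans one endpoint. Summing these nonnegative quantities over all trials gives
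\begin{equation}\label{eq:balance}
\E[\text{evictions}]=\E[\text{edges returned}]\le q,
\qquad
\E[\text{trials}]=\E[\text{endpoints scanned}].
\end{equation}

Let $p$ be the number of insertions and evictions, so that $\E p\le2q$. Only these events give an edge level $0$. A promotion raises the level of an edge, and nothing else changes it. Hence there are $O(p\log n)$ promotions.

A transfer moves an edge from $B$ to a bundle with at most $a_B/2\le|B|/2$ edges. The bundle containing an edge starts with size one and grows only when that edge is promoted. So there are at most $\log m$ transfers per promotion, and $O(p\log^2n)$ in total.

Finally, each scanned endpoint belongs to an edge that is being evicted or transferred. Thus $O(p\log^2n)$ endpoints are scanned, and~\eqref{eq:balance} bounds the expected number of trials.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sampler}]
\emph{Distribution.} A trial returns any given crossing edge, of weight $w$, with probability $w/\sum_Bw_Ba_B$. The denominator may vary from trial to trial, but it is the same for all edges. The crossing edges and their weights do not change during a call, and the call ends with probability one by Lemma~\ref{lem:trials}. Some $a_B$ is positive whenever a crossing edge exists. So \textsc{Sample} has the required distribution, whatever the bundles are when it is called.

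\emph{Running time.} By Lemma~\ref{lem:trials}, the trials and all movements of edges take $O(q\log^2n)$ elementary steps in expectation. Vertices enter or leave $S$ a total of $O(nK)$ times. By Lemma~\ref{lem:disjoint}, this causes $O(nK\log^2n)$ elementary steps in bundles of positive level. A bundle of level $0$ is affected by at most two calls to \textsc{Add}, since it does not survive the next \textsc{Restart}. By~\eqref{eq:balance}, at most $2q$ such bundles are created in expectation. Multiplying by $O(\log n)$ per elementary step gives the bound.
\end{proof}

\end{document}
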